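\documentclass[11pt]{article}
\title{$\tau$ and $\epsilon$ of Twisted Generalized Mazur Satellites
from the Surgery Exact Triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.3in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CFK}{\mathrm{CFK}}
\newcommand{\HFhat}{\widehat{\mathrm{HF}}}
\newcommand{\HFKhat}{\widehat{\mathrm{HFK}}}
\newcommand{\Spinc}{\mathrm{Spin}^c}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Bodish's formula for $\tau$ of the satellites
$Q^{i,j}_n(K)$ with twisted generalized Mazur patterns, and of his theorem that
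$\epsilon$ of such a satellite is never $-1$, for all $i,j,n$ and $K$. We compare
the satellite with a cable of $K$ by two cobordism maps, each of which can be
read off from gradings after a Dehn surgery. No pairing diagram or bordered
invariant of the pattern is needed.
\end{abstract}

\section{Introduction}

In this paper, we reprove the main result of \cite{Bodish}, on the concordance
invariants $\tau$ and $\epsilon$ of the satellite knots $Q^{i,j}_n(K)$. The
pattern $Q^{i,j}_n$ has winding number $j\geq1$, carries $n\in\Z$ meridional
twists, and has a positive clasp with $i\geq0$ additional full twists. It is
described in Section~\ref{patterns}. The Mazur pattern is $Q^{0,1}_0$.

In \cite{Levine}, Levine treated the Mazur pattern by computing a bordered
bimodule. Chen and Hanselman \cite{CH} recovered his result with immersed curves,
and Patwardhan and Xiao \cite{PX} applied their method to other untwisted
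patterns. Bodish's proof also uses the immersed curve pairing theorem. It locates
a generator of $\HFhat(S^3)$ in about a dozen kinds of pairing diagram, according
to $\epsilon(K)$, the sign of $\tau(K)$ and the size of $n$, and then follows that
generator as $i$ grows. More recently, Chen, Zemke and Zhou \cite{CZZ} recovered
a subfamily of these results from their link surgery formula for L-space patterns.

Our argument does not compute the knot Floer complex of the satellite. The knot
$Q^{i,j}_n(K)$ differs from the cable $C=K_{j,jn+1}$ by twisting one band, so its
$\tau$ is $\tau(C)$ or $\tau(C)+1$. The problem is to decide which, and to control
$\epsilon$. There is a crossing change map $f$ from $Q^{0,j}_n(K)$ to $C$, and a
genus one map $g$ from $C$ to $Q^{i,j}_n(K)$. After one surgery, $f$ unties a local
trefoil, so it vanishes on $\HFKhat$. After another, $g$ adds a local handle, so it
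vanishes modulo $V$. The exact triangle carries these two facts back to $S^3$,
where they give the lower and the upper bound.

The tools are general properties of cobordism maps and surgeries, listed in
Section~\ref{background}. For $j\geq2$ we also quote Hom's values of $\tau(C)$ and
$\epsilon(C)$ \cite{Hom}, which is our only input proved by bordered methods. For
$j=1$ we have $C=K$, so the proof of that case, which includes Levine's theorem,
uses no bordered theory.

Comparing a satellite with a cable is an established idea; see
\cite{VanCott,Eldridge}, and \cite{CZZ} for the inequality
$\tau(P_n(K))\geq\tau(K_{j,jn+1})$ for L-space patterns. The trace argument of
Section~\ref{traces} adapts ideas from \cite{OStau,Roberts,HMP,HR}. The new steps
are Lemmas~\ref{lower} and~\ref{upper}.

\subsection{Statement of Results}

Fix $j\geq 1$ and write
$$t(K,n)=j\tau(K)+\frac{j(j-1)}{2}\,n .$$
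The following are Theorems 1.6 and 1.7 of \cite{Bodish}.

\begin{theorem}\label{tau}
For every knot $K\subset S^3$ and all $i\geq0$, $j\geq1$ and $n\in\Z$,
$$\tau(Q^{i,j}_n(K))=t(K,n)+\begin{cases}
0&\text{if }\epsilon(K)\neq-1\text{ and }n\geq2\tau(K),\\
1&\text{if }\epsilon(K)=1\text{ and }n<2\tau(K),\\
j&\text{if }\epsilon(K)=-1,\text{ or if }\epsilon(K)=0\text{ and }n<0.
\end{cases}$$
\end{theorem}

\begin{theorem}\label{epsilon}
For the same $K$, $i$, $j$ and $n$, we have $\epsilon(Q^{i,j}_n(K))\neq-1$.
\end{theorem}

The left-handed trefoil has $\epsilon=-1$. So, as in \cite{Levine,Bodish}, no
$Q^{i,j}_n$ is surjective on the smooth or rational concordance group. We do not
revisit the results of \cite{Bodish} on genus, fiberedness and thickness.

\section{Background}\label{background}

This section states the results we quote. Section~\ref{invariants} fixes notation
for $\tau$, $\nu$ and $\epsilon$, Section~\ref{maps} concerns cobordism maps, and
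Section~\ref{cables} records the invariants of the cable.

\subsection{The Invariants $\tau$, $\nu$ and $\epsilon$}\label{invariants}

Let $\F=\Z/2$. For a knot $J\subset Y$, let $\CFK(Y,J)$ be the knot Floer complex.
It is free over $\F[U,V]$, and the variables have Alexander gradings $A(U)=-1$ and
$A(V)=1$. Write $H_{U=0}$, $H_{V=0}$ and $H_{UV=0}$ for the homologies of the
indicated quotients, and $\hat x$ for the image of a class $x$ in $\HFKhat$. We
omit $Y$ when it is $S^3$. For the unknot $O\subset Y$, each of these groups is
$\HFhat(Y)$, placed in grading $A=0$, tensored with the coefficient ring.

Setting $(U,V)=(0,1)$ or $(1,0)$ defines maps $v$ and $h$, respectively, to
$\HFhat(Y)$. For $J\subset S^3$ they take values in $\F$, and \cite{OStau,OSrat}
\begin{align*}
\tau(J)&=\min\{A(x): x\in H_{U=0}(J),\ v(x)=1\},\\
\nu(J)&=\min\{A(x): x\in H_{UV=0}(J),\ v(x)=1\},
\end{align*}
where $x$ is homogeneous. By symmetry, the largest grading of a class with
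$h(x)=1$ is $-\tau(J)$ in $H_{V=0}(J)$ and $-\nu(J)$ in $H_{UV=0}(J)$. The mirror
$\bar J$ has the dual complex, and $\tau(\bar J)=-\tau(J)$. We always have
$\nu\geq\tau$. By \cite{Hom}, $\epsilon(J)=-1$ if $\nu(J)>\tau(J)$, and
$\epsilon(J)=1$ if $\nu(\bar J)>\tau(\bar J)$. If neither holds, then
$\epsilon(J)=0$ and $\tau(J)=0$. The next facts are standard.

\begin{lemma}\label{basic}
Let $J$ be a knot in $S^3$.
\begin{enumerate}
\item[(a)] If $x\in H_{U=0}(J)$ has grading $\tau(J)$ and $\hat x=0$, then
$v(x)=0$. If $x\in H_{V=0}(J)$ has grading $-\tau(J)$ and $\hat x=0$, then $h(x)=0$.
\item[(b)] If $\epsilon(J)=0$, then $v=h$ on the part of $H_{UV=0}(J)$ in grading $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In the first case $x=Vx'$ with $A(x')<\tau(J)$. The second is symmetric.

(b) Since $\nu(\bar J)=0$, the dual complex modulo $UV$ has a cycle $\psi$ of
grading $0$ with $v(\psi)=1$. If $A(x)=0$, then $\psi(x)\in\F[U,V]/(UV)$ is a
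constant, so $v(x)=\psi(x)=h(\psi)h(x)$. Since $\nu(J)=0$, some such $x$ has
$v(x)=1$. Hence $h(\psi)=1$.
\end{proof}

\subsection{Cobordism Maps and Surgeries}\label{maps}

Let $(W,\Sigma)$ be a cobordism of knots, with $\Sigma$ connected and oriented. We
decorate $\Sigma$ so that the $w$-region is a thin strip joining its two ends. For
each $\fs\in\Spinc(W)$, Zemke \cite{Zlink} defines an $\F[U,V]$-linear chain map
$F_{W,\Sigma,\fs}$ on $\CFK$. These maps have the following properties.

\begin{enumerate}
\item[(F1)] \emph{Composition} \cite[Theorem B]{Zlink}. If two cobordisms are glued
along a rational homology sphere, the map of the union is the composite of the
maps of the pieces, in each $\Spinc$ structure.

\item[(F2)] \emph{Reduction} \cite[Theorem C]{Zlink}. Let $\hat F_{W,\fs}$ be the
usual map on $\HFhat$. Then $vF_{W,\Sigma,\fs}=\hat F_{W,\fs}\,v$. If $\Sigma$ is an
annulus, then also $hF_{W,\Sigma,\fs}=\hat F_{W,\fs-\mathrm{PD}[\Sigma]}\,h$.

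\item[(F3)] \emph{Gradings} \cite[Theorem 1.4]{Zgr}. Suppose both knots are
null-homologous, and let $S$ be the class of $\Sigma$ capped with Seifert surfaces.
The map raises $A$ by
$$\tfrac12\big(\langle c_1(\fs),S\rangle-S\cdot S\big)+\mathrm{genus}(\Sigma).$$
Between knots in $S^3$, it has the same Maslov degree as $\hat F_{W,\fs}$.

\item[(F4)] \emph{Locality} \cite[Section 5]{Zsum}. The K\"unneth equivalence for
connected sums is itself a cobordism map. So if a cobordism is a product outside a
ball that meets the knot in one arc, its map is $\mathrm{id}\otimes F_0$, where
$F_0$ is the map of the cobordism inside the ball, closed up trivially.

\item[(F5)] \emph{Exact triangle} \cite[Theorem 4.5]{OSdbc}. Let $\kappa$ be a knot in
$S^3\setminus J$, and let $H$ be $\HFKhat$ or $H_{V=0}$. For $N\in\Z$, the
$2$-handle maps, summed over $\Spinc$ structures, form an exact sequence
$$H(S^3_N(\kappa),J)\longrightarrow H(S^3,J)\longrightarrow H(S^3_{N-1}(\kappa),J).$$
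\end{enumerate}

The cited triangle is stated for $\HFhat$; its extension to knots is standard
(compare \cite[Section 8]{OSknot}). Since $J$ misses $\kappa$, the two basepoints
lie in the same region of the diagram formed by the three sets of surgery curves.
So when $V=0$, the model polygon counts in the proof are those for $\HFhat$.

We need two more facts.

\begin{enumerate}
\item[(F6)] \emph{Large surgeries} (\cite[Theorem 4.1]{Hedden},
\cite[Theorem 5.8]{HL}). If $|n|$ is large, then in each $\Spinc$ structure
$\HFKhat$ of the core of $S^3_n(K)$ is supported in two consecutive Alexander
gradings.

\item[(F7)] \emph{Sharpness of linear plumbings} \cite{OSplumb}. If $\Pi$ is a linear
plumbing of spheres with weights at most $-2$, the classes $\hat F_{\Pi,\ft}(1)$,
for $\ft\in\Spinc(\Pi)$, span $\HFhat(\partial\Pi)$.
\end{enumerate}

\subsection{Cables}\label{cables}

Let $C=K_{j,jn+1}$. By \cite[Theorems 1 and 2]{Hom}, $\epsilon(K)=-1$ implies
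$\epsilon(C)=-1$, and
\begin{equation}\label{hom}
\tau(C)=t(K,n)+\begin{cases}
j-1&\text{if }\epsilon(K)=-1,\text{ or if }\epsilon(K)=0\text{ and }n<0,\\
0&\text{otherwise.}\end{cases}
\end{equation}
Both statements are trivial for $j=1$.

\section{Generalized Mazur Patterns and Dehn Surgery}

We now present the satellite as a band sum and find the surgeries that make the
band local. We then show how to lift Floer classes to these surgeries.

\subsection{The Patterns as Band Sums}\label{patterns}

Fix $K$, $j$ and $n$. Let $\mu$ be the meridian of $K$ and $\lambda$ its $n$-framed
longitude. Take two concentric tori around $K$. On the inner one draw a curve $a$
of class $(j+1)\lambda+\mu$, and on the outer one a curve $b$ of class $-\lambda$.
Seen from outside, they have a single crossing $c$, with $b$ on top. It is positive,
since $\mathrm{lk}(a,b)=-(j+1)n$ and changing $c$ gives linking number $-(j+1)n-1$.

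The oriented smoothing of $c$ is a band sum of $a$ and $b$ along the short radial
arc at $c$. The result is a torus curve of class $j\lambda+\mu$, that is, the
cable $C$.

\begin{definition}
For $i\geq-1$, let $Q^i$ be obtained by giving this band $i+1$ full twists, in the
direction that makes the crossings between its two edges positive.
\end{definition}

Thus $Q^{-1}=C$, and changing a positive crossing turns $Q^i$ into $Q^{i-1}$. If we
regard $c$ as a braid generator $\sigma$, then $C$ and $Q^0$ are obtained by
replacing $\sigma$ with $\sigma^0$ and $\sigma^2$.

For $i\geq0$ the knot $Q^i$ is $Q^{i,j}_n(K)$. To see this, take $K=O$ and $n=0$,
and add the core of the complementary solid torus as an axis. The axis and $a$ form
the torus link $T_{2,2j+2}$, and $b$ is a meridian of the axis. Joining $b$ to $a$
by a radial band with $\ell$ half twists gives the two-bridge link with Conway
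notation $(2,\ell,2j+2)$. The two smoothings of $c$ are $\ell=-1$ and $\ell=0$, and
$Q^i$ is $\ell=2i+1$. Its fraction is
$$2+\cfrac{1}{2i+1+\cfrac{1}{2j+2}}=\frac{4r+2j}{2r-1},\qquad r=2+j+2(j+1)i.$$
This is the link $\mathfrak b(4r+2j,2r-1)$, with positive clasp, that defines
$Q^{i,j}_0$ in \cite[Sections 2.2 and 2.3]{Bodish}. In particular $Q^{i,j}_0(O)=O$.

\subsection{Surgeries Inside the Pattern}

Choose a neighborhood $M$ of $K$ that lies inside both tori. For $m\geq1$, let
$\kappa_m\subset M$ be the curve of class $m\lambda+\mu$ on a smaller concentric
torus. Its surface framing is $N_m=m(mn+1)$. Put
$$Y=S^3_n(K),\qquad Y_m=S^3_{N_m}(\kappa_m).$$
These surgeries take place in $M$, so each $Q^i$ is also a knot in $Y$ and in $Y_m$.

\begin{lemma}\label{fillings}
The following hold.
\begin{enumerate}
\item[(a)] In $Y$, the knot $C$ is isotopic to the core of the surgery. Some ball
containing the band meets $C$ in an unknotted arc and $Q^0$ in a right-handed
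trefoil arc.
\item[(b)] The curve $\kappa_j$ is the $N_j$-framed longitude of $C$.
\item[(c)] In $Y_{j+1}$, some ball containing the band meets every $Q^i$, including
$C$, in an unknotted arc.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The meridian of the new solid torus is $\lambda$. The curve $C$ meets it once,
so $C$ is isotopic to the core. The curve $b$ bounds a meridian disk, which $a$
pierces once, directly below $c$. Shrink $b$ across this disk, keeping it fixed
near $c$, until it is a small meridian of $a$. Now $a\cup b$ is the connected sum of
$a$ with the Hopf link, the closure of $\sigma^2$, and $c$ is one of these two
crossings. The local summands of $C$ and $Q^0$ are therefore the closures of
$\sigma$ and $\sigma^3$.

(b) The two curves have the same class on concentric tori.

(c) The curve $a$ is parallel to $\kappa_{j+1}$, so after the surgery it bounds a
disk on the inner side of its torus. The interior of this disk misses $b$ and the
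band. Take a neighborhood of the disk and the band.
\end{proof}

\subsection{A Lifting Lemma}

Let $G_\fs\colon\CFK(S^3,Q^i)\to\CFK(Y,Q^i)$ denote the maps of the $n$-framed
$2$-handle along $K$. The next lemma is a variant of the exact sequence behind the
surgery formulas of \cite{OSint,OSrat}. We deduce it from (F5) by a rational
blowdown \cite{FS}. Only $m=j$ and $m=j+1$ will be used.

\begin{lemma}\label{lift}
Let $n\neq0$, and let $H$ be $\HFKhat$ or $H_{V=0}$. Suppose $z\in H(S^3,C)$ satisfies
$G_\fs(z)=0$ for all $\fs$. Then for every $m\geq1$, the class $z$ is in the image of
the map $H(Y_m,C)\to H(S^3,C)$ of \textup{(F5)}.
\end{lemma}

\begin{proof}
Let $X$ be the cobordism given by a $2$-handle along $\kappa_m$ with framing $N_m-1$.
By (F5), it suffices to show that every map of $X$ kills $z$. For $m=1$ this is the
hypothesis, since $\kappa_1$ is isotopic to $K$ in $M$ and $N_1-1=n$.

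Let $m\geq2$, and let $d\subset M$ be a small meridian of $K$. Consider two Kirby
diagrams drawn in a thin neighborhood of $d$.
\begin{itemize}
\item $B$ consists of $d$ with a dot, and the $(m,1)$-cable of a meridian of $d$ with
framing $m-1$.
\item $\Pi$ is a chain of $m-1$ unknots, beginning with $d$, with framings
$-(m+2),-2,\dots,-2$.
\end{itemize}
On the boundary, each amounts to $-m^2/(m-1)$ surgery on $d$. For $\Pi$ this is a
continued fraction. For $B$, the surgery on the cable is $(m-1)/m^2$ surgery on its
companion \cite[Corollary 7.3]{Gordon}, and we slam-dunk that curve into the
$0$-framed curve $d$. Call the common boundary $L$. These identifications take place
near $d$, so they do not affect $C$ or the framed knot $K$.

For $Z=B$ or $\Pi$, let $X_Z$ be the cobordism that attaches the handles of $Z$ and
then the $n$-framed $2$-handle along $K$. Let $E_\fu$ denote the maps of this last
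handle, which are the same for both choices of $Z$. By (F1) and (F4), the maps of
$X_Z$ send $z$ to the classes
$$E_\fu\big(z\otimes\hat F_{Z,\ft}(1)\big),\qquad\ft\in\Spinc(Z).$$

In $X_\Pi$ we may attach the handle along $K$ first. Since $Y$ is a rational homology
sphere, each map of $X_\Pi$ factors through some $G_\fs$, and so kills $z$. By (F7),
$E_\fu(z\otimes\theta)=0$ for all $\fu$ and all $\theta\in\HFhat(L)$. Hence every map
of $X_B$ kills $z$.

Finally, $X_B=X$. Indeed, slide the $m$ strands of the cable over $K$ and cancel $K$
against the dotted circle. What remains is $\kappa_m$ with framing $m^2n+m-1=N_m-1$.
\end{proof}

\section{Concordance Invariants of the Twisted Satellites}

In this section we prove the two theorems. We first record an inequality that holds
for all patterns. We then use Lemma~\ref{lift} twice, once for each bound.

\subsection{Knot Traces and Twisting}\label{traces}

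Let $J\subset S^3$ be a knot. Attach an $N$-framed $2$-handle along the $N$-framed
longitude of $J$, and turn the cobordism around. The knot $J$ bounds a disk after
the surgery, so the product annulus gives a cobordism
$$W\colon(S^3_N(J),O)\to(S^3,J).$$
The capped annulus is a generator $S$ of $H_2(W)$, with $S\cdot S=-N$. Define $\fs_k$
by $\langle c_1(\fs_k),S\rangle=2k-N$. Put $\phi_k=\hat F_{W,\fs_k}$, and let
$$F_k\colon\HFhat(S^3_N(J))\to H_{UV=0}(J)$$
be the knot cobordism map for $\fs_k$. By (F3), $F_k$ lands in grading $k$. Since
$\fs_{k-N}-\mathrm{PD}[S]=\fs_k$, (F2) gives
\begin{equation}\label{vh}
vF_k=\phi_k=hF_{k-N}.
\end{equation}
In particular,
\begin{equation}\label{range}
\phi_k\neq0\quad\Longrightarrow\quad\nu(J)\leq k\leq N-\nu(J).
\end{equation}

\begin{lemma}\label{monotone}
Let $P$ be a pattern of winding number $j$. If $\epsilon(J)\neq-1$ and $N\geq2\tau(J)$,
then for all $K$ and $n$,
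$$\tau(P_{n+N}(K\#J))\leq\tau(P_n(K))+t(J,N).$$
The same holds with $\nu$ of the two satellites in place of $\tau$. In particular,
taking $J=O$, both $\tau(P_n(K))-t(K,n)$ and $\nu(P_n(K))-t(K,n)$ are non-increasing
in $n$.
\end{lemma}

\begin{proof}
It suffices to treat the cases $N=2\tau(J)$ and $(J,N)=(O,1)$, since the second can
then be applied repeatedly. Put $k=\tau(J)=\nu(J)$. We claim that $\phi_k\neq0$. For
$(O,1)$ this is the blow-up formula.

Suppose that $N=2k$ and $\phi_k=0$. By \eqref{range}, all the maps $\phi_l$ vanish. By
the exact triangle, the map $\HFhat(S^3)\to\HFhat(S^3_{N-1}(J))$ is nonzero. So is its
dual, which is the sum of the maps $\bar\phi_l$ for the knot $\bar J$ and the framing
$1-2k$. Now \eqref{range} gives $\nu(\bar J)\leq-k=\tau(\bar J)$, so $\epsilon(J)=0$
and $k=0$. But then the sum is $\bar\phi_0+\bar\phi_1=(v+h)\bar F_0$, which is zero by
Lemma~\ref{basic}(b). This contradiction proves the claim.

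The knot $P_{n+N}(K\#J)$ is an $N$-twisted satellite of $J$, of winding number $j$,
whose pattern has knot type $P_n(K)$. In $S^3_N(J)$ it therefore becomes a copy of
$P_n(K)$ in a ball. Its product annulus in $W$ caps off to the class $jS$. Let $F$ be
the map of this annulus for $\fs_k$, and choose $\xi$ with $\phi_k(\xi)=1$. On either
$H_{U=0}$ or $H_{UV=0}$, the map $x\mapsto F(\xi\otimes x)$ goes from $P_n(K)$ to
$P_{n+N}(K\#J)$. It preserves $v$ by (F2). By (F3) it raises $A$ by
$\frac12\big(j(2k-N)+j^2N\big)=t(J,N)$.
\end{proof}

\subsection{The Lower Bound}

Blowing up a crossing circle of linking number zero changes a positive crossing to a
negative one. Take a $\Spinc$ structure with $c_1^2=-1$. By (F2), (F3) and the blow-up
formula, the resulting map $\CFK(Q^i)\to\CFK(Q^{i-1})$ preserves $v$ and the Maslov and
Alexander gradings. Hence, for $i\geq0$,
\begin{equation}\label{chain}
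\tau(C)\leq\tau(Q^0)\leq\tau(Q^i)\leq\nu(Q^i).
\end{equation}
Let $f\colon\CFK(Q^0)\to\CFK(C)$ be this map for $i=0$.

\begin{lemma}\label{lower}
Suppose $n\neq0$ and $N_j\neq0$. If $\tau(Q^0)=\tau(C)$, then $\epsilon(C)\neq-1$ and
$N_j>2\tau(C)$.
\end{lemma}

\begin{proof}
Put $s=\tau(C)$ and $N=N_j$. Choose $u\in H_{U=0}(Q^0)$ of grading $s$ with $v(u)=1$,
and let $x=f(u)$. Then $A(x)=s$ and $v(x)=1$.

Let $f'$ be the map of the same crossing change performed in $Y$. By
Lemma~\ref{fillings}(a) and (F4), $f'=\mathrm{id}\otimes f_0$, where
$f_0\colon\CFK(T_{2,3})\to\CFK(O)$ preserves both gradings. The generators of
$\HFKhat(T_{2,3})$ have (Maslov, Alexander) gradings $(0,1)$, $(-1,0)$ and $(-2,-1)$.
None is $(0,0)$, so $f'$ vanishes on $\HFKhat$. The crossing circle is disjoint from
$K$, so the two handles can be attached in either order. By (F1),
$$G_\fs(\hat x)=f'G_\fs(\hat u)=0\qquad\text{for all }\fs.$$

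Apply Lemma~\ref{lift} with $m=j$. By Lemma~\ref{fillings}(b), the cobordism from $Y_j$
is that of Section~\ref{traces} with $J=C$. So $\hat x=\sum_k\widehat{F_k\xi}$ for some
$\xi\in\HFhat(S^3_N(C))$. Comparing gradings,
$$\widehat{F_s\xi}=\hat x,\qquad\widehat{F_k\xi}=0\quad\text{for }k\neq s.$$
Lemma~\ref{basic}(a), applied to $F_s\xi-x$ in $H_{U=0}(C)$, gives $v(F_s\xi)=1$. Since
$F_s\xi$ belongs to $H_{UV=0}(C)$, we get $\nu(C)=s$, that is, $\epsilon(C)\neq-1$.

By \eqref{vh} we also have $h(F_{s-N}\xi)=1$, so $s-N\leq-s$. As $N\neq0$, we know that
$\widehat{F_{s-N}\xi}=0$, and Lemma~\ref{basic}(a) rules out equality. Thus $N>2s$.
\end{proof}

\subsection{The Upper Bound}

Cutting the band of $C$ and attaching the band of $Q^i$ gives a genus one cobordism
$C\to a\cup b\to Q^i$ in $S^3\times[0,1]$. By (F2) and (F3), its map
$g\colon\CFK(C)\to\CFK(Q^i)$ preserves $v$ and raises $A$ by one.

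\begin{lemma}\label{upper}
If $|n|$ is sufficiently large, then $\nu(Q^i)\leq\tau(C)+1$ for all $i\geq0$.
\end{lemma}

\begin{proof}
Choose a chain $x\in\CFK(C)$ of grading $\tau(C)$ that is a cycle modulo $U$ and has
$v(x)=1$. Write $\partial x=Uy$. Then $y$ is a cycle in $\CFK(C)$, and $U[y]=0$. After
inverting $V$, the homology of $\CFK(C)$ is $\F[U,V^{\pm1}]$, which has no $U$-torsion.
So $[y]$ is also killed by a power of $V$.

The homology of $\CFK(Y,C)$ has no nonzero class killed by powers of both variables.
Indeed, by Lemma~\ref{fillings}(a) and (F6), in each $\Spinc$ structure this complex has
a model generated in two gradings $\alpha$ and $\alpha+1$. For $k\geq\alpha+1$,
multiplication by $V$ is an isomorphism of complexes from grading $k$ to grading $k+1$.
For $k\leq\alpha$, multiplication by $U$ is an isomorphism from grading $k$ to grading
$k-1$. Therefore $G_\fs[y]=0$ for all $\fs$.

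Reduce modulo $V$ and apply Lemma~\ref{lift} with $m=j+1$. It shows that
$[y]\in H_{V=0}(C)$ is the image of some $\eta\in H_{V=0}(Y_{j+1},C)$. Let $g'$ be the
map of the same two band moves performed in $Y_{j+1}$. By Lemma~\ref{fillings}(c) and
(F4), $g'=\mathrm{id}\otimes g_0$, where $g_0$ is an endomorphism of $\CFK(O)=\F[U,V]$
that raises $A$ by one. Such a map is divisible by $V$, so $g'(\eta)=0$. The band moves
are disjoint from $\kappa_{j+1}$, so they commute with the $2$-handle maps. Hence
$g[y]=0$ in $H_{V=0}(Q^i)$.

Write $g(y)=\partial p+Vq$, with $p$ and $q$ homogeneous. Then
$$\partial\big(g(x)+Up\big)=Ug(y)+U\partial p=UVq.$$
So $g(x)+Up$ is a cycle modulo $UV$. It has grading $\tau(C)+1$, and $v$ sends it to $1$.
\end{proof}

\subsection{Computing $\tau$ and $\epsilon$}

\begin{proof}[Proof of Theorems \ref{tau} and \ref{epsilon}]
Consider the condition
\begin{equation}
\epsilon(K)\neq-1\quad\text{and}\quad n\geq2\tau(K).\tag{$*$}
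\end{equation}
By \eqref{hom}, the two theorems together say that $\tau(Q^i)$ and $\nu(Q^i)$ both equal
$\tau(C)$ when $(*)$ holds, and both equal $\tau(C)+1$ when it fails.

If $(*)$ holds, Lemma~\ref{monotone} with $(J,N)=(K,n)$ gives
$$\nu(Q^i)\leq\nu(Q^{i,j}_0(O))+t(K,n)=\tau(C),$$
and \eqref{chain} finishes the proof.

Suppose $(*)$ fails. By \eqref{hom}, decreasing $n$ does not change $\tau(C)-t(K,n)$. By
Lemma~\ref{monotone}, it cannot decrease $\nu(Q^i)-t(K,n)$. So Lemma~\ref{upper}, applied
with a very negative framing, gives $\nu(Q^i)\leq\tau(C)+1$ for the given $n$. By
\eqref{chain}, it remains to prove
\begin{equation}\label{strict}
\tau(Q^0)>\tau(C).
\end{equation}
If $\epsilon(K)=-1$, then $\epsilon(C)=-1$. Otherwise $n<2\tau(K)$, and
$$N_j-2\tau(C)\leq N_j-2t(K,n)=j\big(n+1-2\tau(K)\big)\leq0.$$
In either case Lemma~\ref{lower} gives \eqref{strict}, provided $n\neq0$ and $N_j\neq0$.

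This leaves $n=0$ and $(j,n)=(1,-1)$. If $\epsilon(K)=-1$, then \eqref{strict} follows
from the case $n=1$ by monotonicity in $n$. Otherwise $n<2\tau(K)$, and for these values
of $j$ and $n$ we have $\tau(C)=t(K,n)$. Put $K'=K\#T_{2,3}$. Since $0<n+2<2\tau(K')$, we
already know \eqref{strict} for $(K',n+2)$. Lemma~\ref{monotone} with
$(J,N)=(T_{2,3},2)$ now gives
$$\tau(Q^{0,j}_n(K))-t(K,n)\;\geq\;\tau(Q^{0,j}_{n+2}(K'))-t(K',n+2)\;\geq\;1,$$
which is \eqref{strict}.
\end{proof}

\begin{thebibliography}{Zem19a}

\bibitem[Bod24]{Bodish} H. Bodish, \emph{Genus, fiberedness, $\tau$ and $\epsilon$ of
satellite knots with $n$-twisted generalized Mazur patterns}, arXiv:2405.08763.

\bibitem[CH23]{CH} W. Chen and J. Hanselman, \emph{Satellite knots and immersed Heegaard
Floer homology}, preprint, 2023.

\bibitem[CZZ25]{CZZ} D. Chen, I. Zemke and H. Zhou, \emph{Applications of the L-space
satellite formula}, arXiv:2509.20288.

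\bibitem[Eld26]{Eldridge} A. Eldridge, \emph{The Ozsv\'ath--Szab\'o tau-invariant of
braided satellites}, arXiv:2606.10351.

\bibitem[FS97]{FS} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth
$4$-manifolds}, J. Differential Geom. 46 (1997).

\bibitem[Gor83]{Gordon} C. McA. Gordon, \emph{Dehn surgery and satellite knots}, Trans.
Amer. Math. Soc. 275 (1983).

\bibitem[Hed07]{Hedden} M. Hedden, \emph{Knot Floer homology of Whitehead doubles}, Geom.
Topol. 11 (2007).

\bibitem[HL24]{HL} M. Hedden and A. S. Levine, \emph{A surgery formula for knot Floer
homology}, Quantum Topol. 15 (2024); arXiv:1901.02488.

\bibitem[HMP19]{HMP} K. Hayden, T. E. Mark and L. Piccirillo, \emph{Exotic Mazur manifolds
and knot trace invariants}, arXiv:1908.05269.

\bibitem[Hom14]{Hom} J. Hom, \emph{Bordered Heegaard Floer homology and the tau-invariant
of cable knots}, J. Topol. 7 (2014).

\bibitem[HR20]{HR} M. Hedden and K. Raoux, \emph{Knot Floer homology and relative
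adjunction inequalities}, arXiv:2009.05462.

\bibitem[Lev16]{Levine} A. S. Levine, \emph{Nonsurjective satellite operators and
piecewise-linear concordance}, Forum Math. Sigma 4 (2016).

\bibitem[OS03a]{OStau} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and the
four-ball genus}, Geom. Topol. 7 (2003).

\bibitem[OS03b]{OSplumb} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Floer homology of
plumbed three-manifolds}, Geom. Topol. 7 (2003).

\bibitem[OS04]{OSknot} P. Ozsv\'ath and Z. Szab\'o, \emph{Holomorphic disks and knot
invariants}, Adv. Math. 186 (2004).

\bibitem[OS05]{OSdbc} P. Ozsv\'ath and Z. Szab\'o, \emph{On the Heegaard Floer homology of
branched double-covers}, Adv. Math. 194 (2005).

\bibitem[OS08]{OSint} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and integer
surgeries}, Algebr. Geom. Topol. 8 (2008).

\bibitem[OS11]{OSrat} P. Ozsv\'ath and Z. Szab\'o, \emph{Knot Floer homology and rational
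surgeries}, Algebr. Geom. Topol. 11 (2011).

\bibitem[PX24]{PX} J. Patwardhan and Z. Xiao, \emph{Generalized Mazur patterns and immersed
Heegaard Floer homology}, preprint, 2024.

\bibitem[Rob09]{Roberts} L. P. Roberts, \emph{Some bounds for the knot Floer
$\tau$-invariant of satellite knots}, arXiv:0912.4296.

\bibitem[VC10]{VanCott} C. A. Van Cott, \emph{Ozsv\'ath--Szab\'o and Rasmussen invariants
of cable knots}, Algebr. Geom. Topol. 10 (2010).

\bibitem[Zem19a]{Zlink} I. Zemke, \emph{Link cobordisms and functoriality in link Floer
homology}, J. Topol. 12 (2019).

\bibitem[Zem19b]{Zgr} I. Zemke, \emph{Link cobordisms and absolute gradings on link Floer
homology}, Quantum Topol. 10 (2019).

\bibitem[Zem19c]{Zsum} I. Zemke, \emph{Connected sums and involutive knot Floer homology},
Proc. Lond. Math. Soc. 119 (2019).

\end{thebibliography}
\end{document}
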